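\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\tg}{\widetilde{\mathfrak g}}
\newcommand{\Lg}{{}^L\mathfrak g}
\newcommand{\tG}{\widetilde G}
\newcommand{\tC}{\widetilde C}
\newcommand{\cP}{\mathcal P}
\newcommand{\hP}{\widehat{\mathcal P}}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
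\newcommand{\cD}{\mathcal D}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\sn}{\mathsf n}
\newcommand{\sy}{\mathsf y}
\newcommand{\sT}{\mathsf T}
\newcommand{\La}{\Lambda}
\newcommand{\io}{\iota}
\newcommand{\ka}{\kappa}

\begin{document}

\title[Screening operators and Langlands dual symmetry]{Screening operators and unfolded Langlands dual symmetry of $q$-characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a conjecture of Frenkel and Hernandez on the screening operators of a non-simply laced quantum affine algebra. These operators generate the nilradical of a Borel subalgebra of the Langlands dual Lie algebra. On the algebra that they generate from the prefundamental variables, the Borel action extends to the Langlands dual Lie algebra, and further to its simply-laced unfolding. In every type, we show that this algebra is the tensor product of the coordinate ring of a simply-laced group with the ring of $q$-characters, the latter being the ring of invariants. As an application, the $q$-character of each Kirillov--Reshetikhin module is written as one generalized minor.
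\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\g$ be a complex simple Lie algebra with set of nodes $I$, and let $q\in\bC^\times$ not be a root of unity. The $q$-character map of Frenkel and Reshetikhin \cite{FR99} embeds the Grothendieck ring of finite-dimensional $U_q(\widehat\g)$-modules of type 1 into a ring of Laurent polynomials. Its image is the joint kernel of certain screening operators $S_i$, $i\in I$, as was conjectured in \cite{FR99} and proved by Frenkel and Mukhin \cite{FM01}. This is a difference analogue of the free field realization of classical $W$-algebras. In that setting the screening operators generate a nilpotent Lie algebra \cite{FF96}.

The operators of \cite{FR99} take values in auxiliary modules, so they cannot be composed. Recently, Frenkel and Hernandez \cite{FH26} extended them to derivations of a completed ring $\hP$, their model for the Grothendieck ring of the category $\mathcal O$ of \cite{HJ12}. They also introduced Cartan operators $H_i$. For simply-laced $\g$, they proved that the $S_i$ and $H_i$ define an action of a Borel subalgebra of $\g$. They expected this action to extend to $\g$ on a natural subalgebra, with the $q$-characters as invariants, and they constructed the extension for $\mathfrak{sl}_2$. For non-simply laced $\g$, they made the following conjecture \cite[\S1.2]{FH26}.
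\begin{enumerate}
\item The screening operators give an action of a Borel subalgebra of the Langlands dual Lie algebra $\Lg$.
\item This action extends to $\Lg$.
\item It extends further to the simply-laced Lie algebra $\g'$ in which $\Lg$ is the fixed subalgebra of a diagram automorphism.
\end{enumerate}
The goal of this article is to prove these statements and to determine the resulting representation. As in the simply-laced case, the extensions in (2) and (3) live on a subalgebra of $\hP$; Remark~\ref{rem:discont} explains why.

Some closely related results are known. For simply-laced $\g$, actions of $\g$ on Grothendieck rings were obtained by Francone and Leclerc \cite{FL25} and by Kamnitzer, Labelle, Leroux-Lapierre, Pinet and Weekes \cite{KLLPW26}, from chains of flags indexed by a bi-infinite word. As noted in \cite{FH26}, those works do not involve screening operators. For non-simply laced $\g$, the algebra $\g'$ appears in the Q-data of Fujita and Oh \cite{FO21} and in the work of Varagnolo and Vasserot \cite{VV25} on shifted quantum groups; see also \cite{GHL26}. Frenkel and Hernandez announce a sequel introducing new screening operators for (3), which we have not seen.

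We now describe our results, leaving the full definitions to Section~\ref{sec:screen}. The ring $\hP$ is a completion of the ring $\cP$ of Laurent polynomials in the prefundamental variables $Q_{i,p}$, where $i\in I$ and $p\in\bZ$. Let $d_i$ be the symmetrizers of the Cartan matrix $C$. The operator $S_i$ is a sum of $2d_i$ derivations, one for each class of $p$ modulo $2d_i$, and the same holds for $H_i$. We denote these pieces by $S_\io$ and $H_\io$. Their labels $\io$ are the vertices of a graph $J$, which is the Dynkin diagram of
\[
\tg=\g'\oplus\g'.
\]
Here $\g'=\g$ if $\g$ is simply-laced, and the two summands reflect the parity of the spectral parameters. Our first result contains Part (1) of the conjecture.

\begin{alphatheorem}[Theorem~\ref{thm:borel}]\label{thm:A}
The operators $S_\io$ and $H_\io$ define an action of the negative Borel subalgebra of $\tg$ on $\hP$. Their sums $S_i$ and $H_i$ define an action of the negative Borel subalgebra of $\Lg$.
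\end{alphatheorem}

Let $\cA$ be the smallest subalgebra of $\hP$ which contains all $Q_{i,p}$ and is stable under all $S_\io$. Let $\cD$ be its localization at the $Q_{i,p}$. Write $\cR\subset\cP$ for the ring of $q$-characters with spectral parameters in $q^\bZ$. The next result contains Parts (2) and (3).

\begin{alphatheorem}[Theorem~\ref{thm:full}, Corollary~\ref{cor:conj}]\label{thm:B}
The Borel action on $\cD$ extends uniquely to an action of $\tg$ by derivations for which the raising operators kill $\cP$. It restricts to actions of $\g'$ and of $\Lg$. The ring of $\tg$-invariants is $\cR$.
\end{alphatheorem}

Both theorems rest on one identity. We realize $Q_{i,p}$ as the top coordinate of a vector $\bQ_{i,p}$ in a fundamental representation of $\tg$, defined by an infinite product of root elements, and we show that $S_\ka\bQ_{i,p}=e_\ka\bQ_{i,p}$. The Serre relations follow at once. The raising operators cannot be defined term by term. We obtain them from an algebraic independence statement, which reduces to the Zariski density of finite products of root elements.

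The link between $Q$-functions and minors is familiar from $q$-opers and extended $Q$-systems \cite{FKSZ24,ESV20}. We use it with the flag chains of \cite{FL25,KLLPW26} and the unfolded words of \cite{FO21}. This also gives the structure of $\cA$. Let $\tG$ be the simply connected group with Lie algebra $\tg$.

\begin{alphatheorem}[Theorem~\ref{thm:structure}]\label{thm:C}
The algebra $\cA$ consists exactly of the $\tg$-finite vectors in $\cD$. There is an isomorphism of $\tG$-algebras $\cA\cong\bC[\tG]\otimes\cR$, with $\tG$ acting trivially on $\cR$.
\end{alphatheorem}

For simply-laced $\g$, this confirms the expectation of \cite{FH26} on invariants, once the two parity classes are treated separately (Remark~\ref{rem:parity}). We do not address whether $\cA$ is spanned by classes of simple modules. Finally, the construction produces explicit invariants.

\begin{alphatheorem}[Theorem~\ref{thm:KR}]\label{thm:D}
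The $q$-character of every Kirillov--Reshetikhin module with spectral parameter in $q^\bZ$ is the invariant pairing of two of the vectors $\bQ_{i,p}$. It is a generalized minor of an explicit product in $\tG$.
\end{alphatheorem}

This is a by-product, and it has close relatives. Kirillov--Reshetikhin modules are matched with unipotent minors in \cite{HL15,FHOO22}, and formulas of this kind for $q$-characters appear in \cite{FL25,Ze26}.

The article has four further sections. Section~\ref{sec:screen} introduces the operators and the diagram $J$. Section~\ref{sec:borel} constructs the vectors $\bQ_{i,p}$ and proves Theorem~\ref{thm:A}. The raising operators are defined in Section~\ref{sec:full}, and Theorems~\ref{thm:C} and~\ref{thm:D} are proved in Section~\ref{sec:int}.

\section{Screening operators and the unfolded diagram}\label{sec:screen}
In this section, we recall the operators of \cite{FH26} and split them into pieces labelled by a simply-laced Dynkin diagram. The ground field is $\bC$.

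\subsection{The completed ring}
The simple roots and fundamental weights of $\g$ are related by $\alpha_j=\sum_iC_{ij}\omega_i$. Let $d_i$ be the coprime positive integers for which $(d_iC_{ij})$ is symmetric, and put $d=\max_i d_i$. Set
\[
\cP=\bC[Q_{i,p}^{\pm1}\mid i\in I,\ p\in\bZ].
\]
For $i\in I$ and $r\in\bZ$, define
\begin{equation}\label{eq:YL}
Y_{i,r}=\frac{Q_{i,r-d_i}}{Q_{i,r+d_i}},\qquad
\La_{i,r}=\frac{1}{Q_{i,r-d_i}Q_{i,r+d_i}}\prod_{j\ne i}\ \prod_{k=1}^{-C_{ij}}Q_{j,\,r+C_{ij}-1+2k}.
\end{equation}
In the notation of \cite[\S3.1]{FH26}, we have $Q_{i,p}=\overline{\Psi}_{i,q^p}$, $Y_{i,r}=Y_{i,q^r}$ and $\La_{i,r}=-S_{i,q^r}$. Let $\cY\subset\cP$ be the subalgebra generated by the $Y_{i,r}^{\pm1}$.

The \emph{weight} $\varpi$ of a Laurent monomial is defined additively by $\varpi(Q_{i,p})=-(p+1)\omega_i/2d_i$. Then
\begin{equation}\label{eq:wt}
\varpi(Y_{i,r})=\omega_i,\qquad \varpi(\La_{i,r})=\frac{r+1}{2d_i}\,\alpha_i.
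\end{equation}
Let $\hP$ be the ring of formal linear combinations of Laurent monomials such that
\begin{enumerate}
\item[(i)] the indices $p$ of the variables that occur are bounded above;
\item[(ii)] the weights that occur lie in $\lambda-\sum_i\mathbb Q_{\geq0}\alpha_i$ for some $\lambda$;
\item[(iii)] only finitely many monomials of each weight occur.
\end{enumerate}
All weights lie in one lattice, so this is the ring $\widetilde{\mathcal Y}'_{\leq}$ of \cite[\S3.3]{FH26}, taken with complex coefficients.

A family in $\hP$ is \emph{summable} if (i) and (ii) hold uniformly and each weight occurs in only finitely many members. A sequence \emph{converges} if its successive differences are summable. Sums and products of convergent sequences converge. We call a derivation \emph{continuous} if it preserves summable families and commutes with their summation. Continuous derivations form a Lie algebra, and each is determined by its values on the $Q_{i,p}$.

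\subsection{Screening operators}
Let
\[
J=\{(i,c)\mid i\in I,\ c\in\bZ/2d_i\bZ\}.
\]
For $\io=(i,c)\in J$, define derivations $S_\io$ and $H_\io$ by
\begin{equation}\label{eq:S}
S_\io Q_{i,p}=Q_{i,p}\sum_{k\geq0}\La_{i,\,p-d_i-2kd_i},\qquad H_\io Q_{i,p}=Q_{i,p}\qquad(p\in c),
\end{equation}
and by letting them kill all other variables.

Applied term by term, these are continuous derivations of $\hP$. For $H_\io$ this is clear. If the indices in a monomial $m$ are at most $p_0$, then $S_\io m$ is a linear combination of the monomials $m\La_{i,r}$ with $r\leq p_0$. By \eqref{eq:wt}, in a summable family only finitely many pairs $(m,r)$ contribute to a given weight.

The operators of \cite[Definition~4.1, Proposition~4.7]{FH26} are the sums
\begin{equation}\label{eq:sums}
S_i=\sum_{c}S_{(i,c)},\qquad H_i=\sum_cH_{(i,c)}.
\end{equation}
By \cite[Lemma~4.2]{FH26}, the restriction of $S_i$ to $\cY$ is the screening operator of \cite{FR99}.

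A monomial in the $Y_{i,r}$ is \emph{dominant} if all its exponents are non-negative. Such a monomial $m$ labels a finite-dimensional simple $U_q(\widehat\g)$-module $L(m)$. Let $\cR\subset\cY$ be the span of the $q$-characters $\chi_q(L(m))$. The \emph{Kirillov--Reshetikhin modules} are those with $m=Y_{i,r}Y_{i,r+2d_i}\cdots Y_{i,r+2(k-1)d_i}$. We need only the following facts about $q$-characters.

\begin{thm}\label{thm:known}
We have the following.
\begin{enumerate}
\item \cite{FR99} The $q$-character $\chi_q(L(m))$ equals $m$ plus monomials of lower weight. Hence every non-zero element of $\cR$ contains a dominant monomial.
\item \cite[Theorem~5.1]{FM01} An element of $\cY$ lies in $\cR$ if and only if it is killed by $S_i$ for all $i\in I$.
\item \cite{Na03}, \cite[Theorem~4.1]{He06} The $q$-character of a Kirillov--Reshetikhin module contains only one dominant monomial.
\end{enumerate}
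\end{thm}

\subsection{The unfolded diagram}\label{ssec:unfold}
Make $J$ into a graph by declaring
\begin{equation}\label{eq:edges}
(i,c)\sim(j,c')\quad\Longleftrightarrow\quad C_{ij}<0\ \text{ and }\ c'\equiv c+\max(d_i,d_j)\pmod{2\min(d_i,d_j)}.
\end{equation}
Above the subdiagram of nodes with $d_i=1$ lie two disjoint copies of it. If $d>1$, then above the subdiagram of nodes with $d_i=d$ lie $2d$ copies, and each of the first two copies is joined to $d$ of these. So $J$ has two isomorphic components, each the Dynkin diagram of the algebra $\g'$ in the following table. The last row is used in \S\ref{ssec:longest}.
\[
\begin{array}{c|ccccc}
\g&ADE&B_n&C_n&F_4&G_2\\ \hline
\g'&\g&A_{2n-1}&D_{n+1}&E_6&D_4\\
\Lg&\g&C_n&B_n&F_4&G_2\\
\ell&\text{Coxeter number}&4n-2&2n+2&18&12
\end{array}
\]
Let $\tg=\g'\oplus\g'$ be the Lie algebra with diagram $J$. Denote its Cartan matrix by $(\tC_{\io\ka})$ and its Chevalley generators by $e_\io,f_\io,h_\io$. Greek subscripts always refer to $\tg$; thus $\alpha_\io$, $\omega_\io$ and $s_\io$ are its simple roots, fundamental weights and simple reflections.

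The map $\rho(i,c)=(i,c+1)$ is an automorphism of $J$ which exchanges the components. Its orbits are the fibers over $I$, and they contain no edges. For $\ka$ above $j$, we have $\sum_c\tC_{(i,c),\ka}=C_{ji}$. By the usual folding construction \cite[\S7.9, \S8.3]{Ka90}, the sums
\begin{equation}\label{eq:fold}
\sum_ce_{(i,c)},\qquad\sum_cf_{(i,c)},\qquad\sum_ch_{(i,c)}\qquad(i\in I)
\end{equation}
are Chevalley generators of $\tg^\rho\cong\Lg$. Identify $\g'$ with one summand of $\tg$, and embed it by $x\mapsto x+\rho(x)$. This gives
\begin{equation}\label{eq:chain}
\Lg\subset\g'\subset\tg,
\end{equation}
where $\Lg$ is the fixed subalgebra of the automorphism $\rho^2$ of $\g'$, which has order $d$.

We think of the spectral index as time. For $\io=(i,c)$ and real $t$, put
\[
Q_\io(t)=Q_{i,p},\qquad\text{where }p\in c\text{ and }p-d_i\leq t<p+d_i.
\]
The value of $Q_\io(t)$ changes only at integer times. At time $r$, it changes exactly for the vertices
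\[
\io(i,r)=(i,\ r+d_i\bmod 2d_i),\qquad i\in I.
\]
We say that these vertices \emph{move} at time $r$.

\begin{lem}\label{lem:local}
The vertices that move at time $r$ are pairwise non-adjacent. For $\io=\io(i,r)$, we have
\[
Y_{i,r}=\frac{Q_\io(r-1)}{Q_\io(r)},\qquad
\La_{i,r}=\frac{\prod_{\ka\sim\io}Q_\ka(r)}{Q_\io(r-1)Q_\io(r)}.
\]
\end{lem}
\begin{proof}
By definition, $Q_\io(r-1)=Q_{i,r-d_i}$ and $Q_\io(r)=Q_{i,r+d_i}$. Let $j$ be adjacent to $i$.

If $d_j\leq d_i$, then $C_{ij}=-1$. The only neighbor of $\io$ above $j$ is $\ka=(j,r\bmod 2d_j)$, and $Q_\ka(r)=Q_{j,r}$.

If $d_j>d_i$, then $d_i=1$ and $d_j=-C_{ij}=d$. The neighbors above $j$ are the $d$ classes congruent to $r+d+1$ modulo $2$. Their variables at time $r$ are $Q_{j,r-d+1},Q_{j,r-d+3},\dots,Q_{j,r+d-1}$.

In both cases we obtain the factors in \eqref{eq:YL}. The variable $Q_{j,r+d_j}$ is not among them, so $\io(j,r)$ is not a neighbor of $\io$.
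\end{proof}

For $\ka=(j,c)$, let $u_\ka(t)\in\hP$ be the sum of the $\La_{j,r}$ over all times $r\leq t$ at which $\ka$ moves. Then \eqref{eq:S} becomes
\begin{equation}\label{eq:Su}
S_\ka Q_\io(t)=\delta_{\ka\io}\,u_\ka(t)\,Q_\io(t).
\end{equation}
Together with Lemma~\ref{lem:local}, this gives, for $\io=\io(i,r)$,
\begin{equation}\label{eq:SL}
S_\ka\La_{i,r}=-\big(\tC_{\ka\io}\,u_\ka(r-1)+\delta_{\ka\io}\La_{i,r}\big)\La_{i,r},\qquad
H_\ka\La_{i,r}=-\tC_{\ka\io}\La_{i,r}.
\end{equation}

\subsection{The longest element}\label{ssec:longest}
Put $s_{[r]}=\prod_{i\in I}s_{\io(i,r)}$, a product of commuting reflections. Let $w_0$ be the longest element of the Weyl group of $\tg$, and let $\ell$ be the number of positive roots of $\tg$ divided by $|I|$.

The next lemma is used only in Section~\ref{sec:int}. It belongs to the theory of Q-data \cite{FO21}. We include a uniform proof, modelled on the Coxeter plane argument of \cite{St59}.

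\begin{lem}\label{lem:w0}
For every $a\in\bZ$, the product $s_{[a+1]}s_{[a+2]}\cdots s_{[a+\ell]}$ is a reduced expression of $w_0$.
\end{lem}
\begin{proof}
This is clear for $|I|=1$, so assume $|I|>1$.

Consider the symmetric matrix $B(\theta)=\big(\sin(d_iC_{ij}\theta)\big)_{i,j\in I}$. It is positive definite for small $\theta>0$. At $\theta=\pi/2d$ it has a non-zero row with zero diagonal entry, so it is not positive semidefinite. Hence there is $\theta\in(0,\pi/2d)$ for which $B(\theta)$ is positive semidefinite and singular. Its entries at adjacent nodes are negative, and its other off-diagonal entries vanish. By the Perron--Frobenius theorem, it has a null vector $(z_i)$ with all $z_i>0$. Dividing the $i$-th equation by $\sin(d_i\theta)$, we get
\begin{equation}\label{eq:PF}
2\cos(d_i\theta)\,z_i=\sum_{j\neq i}\frac{\sin(-C_{ij}\theta)}{\sin\theta}\,z_j.
\end{equation}

Define Weyl group elements by $\nu_0=1$ and $\nu_r=\nu_{r-1}s_{[r]}$ for $r\in\bZ$. For real $t$, set $\nu_t=\nu_{\lfloor t\rfloor}$ and $\lambda_\io(t)=\nu_t\omega_\io$. The weight $\lambda_\io(t)$ changes only when $\io$ moves, and at such a time $r$ we have
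\begin{equation}\label{eq:rec}
\lambda_\io(r-1)+\lambda_\io(r)=\sum_{\ka\sim\io}\lambda_\ka(r).
\end{equation}
Attach to $Q_{i,p}$ the number $z_ie^{\sqrt{-1}\theta p}$. By \eqref{eq:PF} and Lemma~\ref{lem:local}, these numbers satisfy the same recursion. The $\lambda_\io(0)$ form a basis, so there is a real linear map $Z$ from the real weight space to $\bC$ with
\[
Z(\lambda_\io(t))=z_ie^{\sqrt{-1}\theta p}\qquad\text{whenever }Q_\io(t)=Q_{i,p}.
\]
Put $\varphi_t=\operatorname{Re}(e^{-\sqrt{-1}\theta t}Z)$. We claim that $\varphi_t(\nu_t\alpha_\io)>0$ for all $\io$ and all $t\notin\bZ$.

Let $c_\io(t)=\varphi_t(\lambda_\io(t))$, which equals $z_i\cos\theta(t-p)$ when $Q_\io(t)=Q_{i,p}$. This function is continuous, and its derivative jumps upward when $\io$ moves. Fix $\io$ and $p$. On the interval $[p-d_i,p+d_i]$ between two consecutive moves of $\io$, consider
\[
F(t)=\varphi_t(\nu_t\alpha_\io)=2c_\io(t)-\sum_{\ka\sim\io}c_\ka(t).
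\]
It vanishes at both endpoints by \eqref{eq:rec}. In the interior it satisfies $F''=-\theta^2F$, except at the moves of the neighbors, where $F'$ jumps downward. There is at least one such move. Indeed, a neighbor above $j$ with $d_j\leq d_i$ moves in the interior, and if $j$ is adjacent to $i$ with $d_j>d_i$, then $\io(j,p)$ is a neighbor.

The function $K(t)=\cos\theta(t-p)$ is positive on the interval. The expression $F'K-FK'=K^2(F/K)'$ is a non-increasing, non-constant step function. As $F/K$ vanishes at both ends, it is positive in between. This proves the claim.

Thus, for $t\notin\bZ$, the functional $\varphi_t$ lies in the translate by $\nu_t$ of the open fundamental chamber. For each root $\gamma$, the function $t\mapsto\varphi_t(\gamma)$ is therefore a non-zero sinusoid whose zeros are integers. Consecutive zeros are at distance $\pi/\theta$, so this number is an integer. While $t$ runs from $a+\frac12$ to $a+\frac12+\pi/\theta$, the functional $\varphi_t$ passes to its negative and crosses each root hyperplane once. It crosses $|I|$ hyperplanes at each integer time. Hence $\pi/\theta=\ell$, and the lemma follows.
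\end{proof}

\section{The action of the Borel subalgebra}\label{sec:borel}
In this section, we construct the vectors $\bQ_{i,p}$ and deduce the Serre relations.

\subsection{An infinite product}
Let $N$ and $N^-$ be the subgroups of $\tG$ generated by the elements $x_\io(z)=\exp(ze_\io)$ and $y_\io(z)=\exp(zf_\io)$, respectively. Identities involving both $\tG$ and $\tg$ are read in an arbitrary finite-dimensional representation. Our derivations act on matrices and vectors through their entries.

For $r\in\bZ$, put
\[
\mathsf F_r=\sum_{i\in I}\La_{i,r}f_{\io(i,r)},\qquad \sy_r=\exp\mathsf F_r\in N^-(\cP).
\]
The summands of $\mathsf F_r$ commute by Lemma~\ref{lem:local}. For $t\in\bZ$, define
\begin{equation}\label{eq:n}
\sn_t=\lim_{a\to-\infty}\sy_{a+1}\sy_{a+2}\cdots\sy_t\in N^-(\hP).
\end{equation}
To see that the limit exists, fix $F\in\bC[N^-]$. Then $F(\sy_{a+1}\cdots\sy_t)$ is a polynomial in the $\La_{i,r}$ with $r\leq t$, of degree bounded independently of $a$. Replacing $a$ by $a-1$ adds only terms divisible by some $\La_{i,a}$. Convergence now follows from \eqref{eq:wt}.

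\begin{lem}\label{lem:gauge}
For $\ka\in J$ and $t\in\bZ$, we have
\[
S_\ka\sn_t=e_\ka\sn_t-\sn_t\big(e_\ka+u_\ka(t)h_\ka\big).
\]
\end{lem}
\begin{proof}
Put $A_t=e_\ka+u_\ka(t)h_\ka$. We first show that
\begin{equation}\label{eq:step}
S_\ka\sy_r=A_{r-1}\sy_r-\sy_rA_r.
\end{equation}
Write $u=u_\ka(r-1)$ and $\delta=u_\ka(r)-u$, and let
\[
\mathsf F'=-[h_\ka,\mathsf F_r]=\sum_{i}\tC_{\ka,\io(i,r)}\La_{i,r}f_{\io(i,r)}.
\]
If $\ka$ does not move at time $r$, then $\delta=0$. If $\ka=\io(i,r)$, then $\delta=\La_{i,r}$ and $\mathsf F'=2\delta f_\ka$. In both cases $[e_\ka,\mathsf F_r]=\delta h_\ka$ and $[\mathsf F',\mathsf F_r]=0$. Hence
\[
[A_{r-1},\mathsf F_r]=\delta h_\ka-u\mathsf F',\qquad
\big[[A_{r-1},\mathsf F_r],\mathsf F_r\big]=-2\delta^2f_\ka,
\]
and the higher brackets vanish. It follows that
\[
\sy_r^{-1}A_{r-1}\sy_r-A_r=-u\mathsf F'-\delta^2f_\ka.
\]
By \eqref{eq:SL}, the right-hand side equals $S_\ka\mathsf F_r$. This element commutes with $\mathsf F_r$, so it equals $\sy_r^{-1}S_\ka\sy_r$. This proves \eqref{eq:step}.

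By the Leibniz rule, \eqref{eq:step} telescopes to
\[
S_\ka(\sy_{a+1}\cdots\sy_t)=A_a\,\sy_{a+1}\cdots\sy_t-\sy_{a+1}\cdots\sy_t\,A_t.
\]
As $a\to-\infty$, we have $u_\ka(a)\to0$ and so $A_a\to e_\ka$. The lemma follows from the continuity of $S_\ka$.
\end{proof}

\subsection{Serre relations}
Let $V_\io$ be the fundamental $\tg$-module with highest weight vector $v_\io$. Let $(\,,\,)$ be its contravariant form, normalized by $(v_\io,v_\io)=1$; thus $e_\ka$ and $f_\ka$ are adjoint. For $t\in\bZ$, define
\[
\bQ_\io(t)=Q_\io(t)\,\sn_tv_\io\in V_\io\otimes\hP.
\]
If $\io$ does not move at time $r$, then $\sy_r$ fixes $v_\io$. So $\bQ_\io(t)$ depends only on the variable $Q_\io(t)=Q_{i,p}$, and we also denote it by $\bQ_{i,p}$. Its top coordinate is $(v_\io,\bQ_{i,p})=Q_{i,p}$.

\begin{prop}\label{prop:key}
For all $\ka\in J$, we have $S_\ka\bQ_{i,p}=e_\ka\bQ_{i,p}$ and $H_\ka\bQ_{i,p}=h_\ka\bQ_{i,p}$. Equivalently, for $v\in V_\io$,
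\begin{equation}\label{eq:key}
S_\ka(v,\bQ_{i,p})=(f_\ka v,\bQ_{i,p}),\qquad H_\ka(v,\bQ_{i,p})=(h_\ka v,\bQ_{i,p}).
\end{equation}
\end{prop}
\begin{proof}
We have $e_\ka v_\io=0$ and $h_\ka v_\io=\delta_{\ka\io}v_\io$. By Lemma~\ref{lem:gauge},
\[
S_\ka(\sn_tv_\io)=e_\ka\sn_tv_\io-\delta_{\ka\io}u_\ka(t)\,\sn_tv_\io.
\]
After multiplication by $Q_\io(t)$, the last term cancels against \eqref{eq:Su}. This gives the first identity.

For the second, note that each $\La_{j,r}$ enters \eqref{eq:n} together with $f_{\io(j,r)}$. By \eqref{eq:SL}, its eigenvalue under $H_\ka$ is the eigenvalue of $\operatorname{ad}h_\ka$ on $f_{\io(j,r)}$. Likewise $H_\ka Q_\io(t)=\delta_{\ka\io}Q_\io(t)$.
\end{proof}

\begin{thm}\label{thm:borel}
The assignment $f_\io\mapsto S_\io$, $h_\io\mapsto H_\io$ defines an action of the negative Borel subalgebra of $\tg$ on $\hP$ by continuous derivations. The operators $S_i$ and $H_i$ define an action of the negative Borel subalgebra of $\Lg$. In particular, for $i\neq j$,
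\[
(\operatorname{ad}S_i)^{1-C_{ji}}S_j=0.
\]
\end{thm}
\begin{proof}
Let $X$ be a Lie polynomial such that $X(f_\io,h_\io)=0$ in $\tg$. By \eqref{eq:key}, the operator $X(S_\io,H_\io)$ kills every coordinate of every $\bQ_{i,p}$, and in particular every $Q_{i,p}$. It is a continuous derivation, so it is zero. This proves the first statement. The others follow by comparing \eqref{eq:sums} with \eqref{eq:fold}.
\end{proof}

\section{The raising operators}\label{sec:full}
In this section, we extend the Borel action to $\tg$.

By \eqref{eq:key}, the algebra $\cA$ of the introduction is generated by the coordinates of the vectors $\bQ_{i,p}$. Recall that $\cD\subset\hP$ is generated by $\cA$ and $\cP$. Both algebras are stable under all $S_\io$ and $H_\io$.

\subsection{Algebraic independence}

\begin{prop}\label{prop:indep}
For each $t\in\bZ$, the map
\[
\cP\otimes\bC[N^-]\longrightarrow\hP,\qquad P\otimes F\longmapsto P\cdot F(\sn_t),
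\]
is an algebra isomorphism onto $\cD$.
\end{prop}
\begin{proof}
Any two of the elements $\sn_t$ differ by right multiplication by an element of $N^-(\cP)$. So the image does not depend on $t$, and it contains $\cD$. The map $n\mapsto(nv_\io)_{\io\in J}$ is a closed embedding of $N^-$, because it has trivial stabilizer and orbits of unipotent groups are closed. Hence the coordinates of the vectors $nv_\io$ generate $\bC[N^-]$, and the image is $\cD$.

It remains to prove injectivity. Let $\cP_t\subset\cP$ be generated by the $Q_\io(t')^{\pm1}$ with $t'\geq t$. Suppose that $\Phi=\sum_kP_k\otimes F_k$ is a non-zero element of the kernel. Choose $t_0\leq t$ such that all $P_k$ lie in $\cP_{t_0}$. We have $\sn_t=\sn_{t_0}\,\sy_{t_0+1}\cdots\sy_t$, and the last factors lie in $N^-(\cP_{t_0})$ by Lemma~\ref{lem:local}. Right translation by their product is an automorphism of $\cP_{t_0}\otimes\bC[N^-]$. After applying it and renaming $t_0$ as $t$, we may assume that all $P_k$ lie in $\cP_t$.

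The variables outside $\cP_t$ are the $Q_{i,r-d_i}$ with $r\leq t$. Moreover, $\La_{i,r}$ is $Q_{i,r-d_i}^{-1}$ times a monomial in $\cP_r$. By looking at the smallest $r$ that occurs, we see that no non-trivial Laurent monomial in the $\La_{i,r}$ with $r\leq t$ lies in $\cP_t$.

Consequently, the relation $\sum_kP_kF_k(\sn_t)=0$ holds as an identity of formal series in independent variables $\La_{i,r}$, $r\leq t$, with coefficients in $\cP_t$. Setting $\La_{i,r}=0$ for $r\leq a$, we obtain
\[
\sum_kP_k\,F_k(\sy_{a+1}\cdots\sy_t)=0
\]
identically in the remaining variables. Every vertex of $J$ moves periodically. So, for $a$ sufficiently negative, the sequence of moves in $(a,t]$ contains a reduced word of $w_0$ as a subword. The products $\sy_{a+1}\cdots\sy_t$, with arbitrary complex values of the $\La_{i,r}$, are then Zariski dense in $N^-$. Hence $\Phi=0$, a contradiction.
\end{proof}

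\subsection{The action of the Lie algebra}

\begin{thm}\label{thm:full}
We have the following.
\begin{enumerate}
\item For each $\io\in J$, there is a unique derivation $E_\io$ of $\cD$ such that $E_\io\cP=0$ and $[E_\io,S_\ka]=\delta_{\io\ka}H_\io$ for all $\ka\in J$.
\item The assignment $e_\io\mapsto E_\io$, $f_\io\mapsto S_\io$, $h_\io\mapsto H_\io$ is a faithful action of $\tg$ on $\cD$. Each $Q_\io(t)$ is a highest weight vector and generates a copy of $V_\io$. The subalgebra $\cA$ is stable and locally finite.
\item The joint kernel of the $E_\io$ is $\cP$, and $\cD^{\tg}=\cR$.
\end{enumerate}
\end{thm}
\begin{proof}
Identify $\cD$ with $\cP\otimes\bC[N^-]$ by Proposition~\ref{prop:indep}, taking $t=0$. Let $E_\ka$ be the $\cP$-linear derivation given on $\bC[N^-]$ by
\[
(E_\ka F)(n)=\frac{d}{dz}\Big|_{z=0}F\big(y_\ka(z)n\big).
\]
Then $E_\ka\sn_0=f_\ka\sn_0$. Since $\sn_t\in\sn_0N^-(\cP)$, we get $E_\ka\sn_t=f_\ka\sn_t$ for all $t$. Therefore
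\[
E_\ka(v,\bQ_{i,p})=(v,f_\ka\bQ_{i,p})=(e_\ka v,\bQ_{i,p}).
\]
Together with \eqref{eq:key}, this shows that the map $v\mapsto(v,\bQ_{i,p})$ intertwines $e_\ka,f_\ka,h_\ka$ with $E_\ka,S_\ka,H_\ka$.

Each defining relation of $\tg$, evaluated on our operators, is thus a derivation of $\cD$ which kills the generators of $\cA$. Since $\cD$ is a localization of $\cA$, it is zero. So $\tg$ acts on $\cD$. The maps $v\mapsto(v,\bQ_{i,p})$ are non-zero homomorphisms from simple modules, hence injective. This proves Part (2) and the existence in Part (1).

The difference of two derivations as in Part (1) kills $\cP$ and commutes with all $S_\ka$. Its kernel is a subalgebra which contains $\cP$ and is stable under the $S_\ka$, so it is all of $\cD$. This proves uniqueness.

The only functions on $N^-$ invariant under left translation are the constants. Hence the joint kernel of the $E_\io$ is $\cP$. A Laurent monomial is killed by all $H_\io$ exactly when, for each $(i,c)$, its total degree in the $Q_{i,p}$ with $p\in c$ is zero. These are the Laurent monomials in the $Y_{i,r}$. So $\cD^{\tg}$ is the joint kernel of the $S_\io$ in $\cY$.

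Finally, let $y\in\cY$. The elements $S_{(i,c)}y$ have distinct weights $-\alpha_{(i,c)}$ with respect to the $H_\io$. So they all vanish if and only if their sum $S_iy$ does. Theorem~\ref{thm:known}(2) now gives $\cD^{\tg}=\cR$.
\end{proof}

Restricting along \eqref{eq:chain}, we obtain the rest of the conjecture.

\begin{cor}\label{cor:conj}
On each of $\cA$ and $\cD$, the operators $S_i$, $H_i$ and $E_i=\sum_cE_{(i,c)}$ define a faithful action of $\Lg$. This action is the restriction of an action of $\g'$ by derivations.
\end{cor}

\begin{rem}\label{rem:discont}
The condition $E_\ka Q_{i,p}=0$ is forced in any locally finite extension of the Borel action. Indeed, $Q_{i,p}$ has $H_\ka$-eigenvalue $k\in\{0,1\}$ and is killed by $S_\ka^{k+1}$. In a finite-dimensional $\mathfrak{sl}_2$-module, such a vector is a highest weight vector.

On the other hand, \eqref{eq:Su} and $[E_\ka,S_\ka]=H_\ka$ give $E_\ka u_\ka(t)=1$, although $E_\ka$ kills every term of the series $u_\ka(t)$. So $E_\ka$ has no continuous extension to $\hP$.
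\end{rem}

\section{The integrable subalgebra}\label{sec:int}
By Theorem~\ref{thm:full}(2), the group $\tG$ acts rationally on $\cA$ by algebra automorphisms. In this section, we determine this action and compute invariants.

\subsection{Transfer matrices}
Put $\bar s_\io=x_\io(-1)y_\io(1)x_\io(-1)$, and let $\bar w_0$ be the corresponding lift of $w_0$. Define $\io^*$ by $w_0\omega_{\io^*}=-\omega_\io$. Let $\langle\,,\,\rangle\colon V_\io\times V_{\io^*}\to\bC$ be the invariant pairing with $\langle v_\io,\bar w_0v_{\io^*}\rangle=1$.

Following \cite{BZ01}, set
\begin{equation}\label{eq:xminus}
x_{-\io}(z)=y_\io(z)\,\alpha_\io^\vee(z^{-1})=x_\io(z^{-1})\,\bar s_\io\,x_\io(z).
\end{equation}
In $SL_2$, both expressions equal $\left(\begin{smallmatrix}z^{-1}&0\\1&z\end{smallmatrix}\right)$. For integers $a\leq b$, define
\[
\sT_{a,b}=\prod_{r=a+1}^{b}\ \prod_{i\in I}x_{-\io(i,r)}(Y_{i,r})\in\tG(\cY),
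\]
with $r$ increasing from left to right. Finally, put
\[
\tau_t=\prod_{\io\in J}\alpha_\io^\vee(Q_\io(t)),\qquad \mathsf M_t=\sn_t\tau_t\in\tG(\cD),
\]
so that $\mathsf M_tv_\io=\bQ_\io(t)$.

\begin{lem}\label{lem:transfer}
We have $\mathsf M_a^{-1}\mathsf M_b=\sT_{a,b}$. Moreover, $\sT_{a,a+\ell}\in N(\cY)\,\bar w_0\,N(\cY)$.
\end{lem}
\begin{proof}
Let $\io=\io(i,r)$. By Lemma~\ref{lem:local}, we have $\alpha_\io(\tau_{r-1})\La_{i,r}=Y_{i,r}$. Hence
\[
\tau_{r-1}^{-1}\,y_\io(\La_{i,r})\,\tau_{r-1}=y_\io(Y_{i,r}),\qquad
\tau_{r-1}^{-1}\tau_r=\prod_{j\in I}\alpha^\vee_{\io(j,r)}(Y_{j,r}^{-1}).
\]
Factors attached to non-adjacent vertices commute. It follows that $\mathsf M_{r-1}^{-1}\mathsf M_r=\tau_{r-1}^{-1}\sy_r\tau_r=\sT_{r-1,r}$, which gives the first statement.

Over any commutative $\bC$-algebra, $\bar wN\bar s_\io\subset N\bar w\bar s_\io N$ whenever $ws_\io$ is longer than $w$. The second statement therefore follows from \eqref{eq:xminus} and Lemma~\ref{lem:w0}.
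\end{proof}

We also need a standard fact about $\tG$.

\begin{lem}\label{lem:gen}
The coordinates of the vectors $xv_\io$ and $x\bar w_0v_\io$, viewed as functions of $x\in\tG$, generate $\bC[\tG]$.
\end{lem}
\begin{proof}
The tuple $(v_\io,\bar w_0v_\io)_{\io\in J}$ has stabilizer $N\cap N^-=\{1\}$. So it suffices to show that its orbit is closed.

Let $(\xi_\io,\eta_\io)_\io$ lie in the closure. Then $\langle\xi_\io,\eta_{\io^*}\rangle=1$ for all $\io$, and in particular all components are non-zero. The lines spanned by the $\xi_\io$ define a point of the flag variety, and so do the lines spanned by the $\eta_\io$. These two flags are opposite, since the pairings are non-zero. After translation by $\tG$, we may assume that $\xi_\io=c_\io v_\io$ and $\eta_{\io^*}=c_\io^{-1}\bar w_0v_{\io^*}$. This tuple is the image of the original one under $\prod_\io\alpha_\io^\vee(c_\io)$.
\end{proof}

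\subsection{Separation of variables}
Let $x\mapsto x^T$ be the anti-automorphism of $\tG$ which exchanges $x_\io(z)$ and $y_\io(z)$. We let $\tG$ act on $\bC[\tG]$ by $(x\cdot F)(x')=F(x^Tx')$.

\begin{thm}\label{thm:structure}
We have the following.
\begin{enumerate}
\item An element of $\cD$ generates a finite-dimensional $\tg$-module if and only if it lies in $\cA$. In particular, $\cA^{\tG}=\cR$.
\item There is an embedding of $\tG$-algebras $\bC[\tG]\hookrightarrow\cA$ such that multiplication $\bC[\tG]\otimes\cR\to\cA$ is an isomorphism.
\end{enumerate}
\end{thm}
\begin{proof}
Fix $a\in\bZ$. By Lemma~\ref{lem:transfer}, we can write $\sT_{a,a+\ell}=n\bar w_0n'$ with $n,n'\in N(\cY)$. Put $\mathsf g_a=\mathsf M_an\in\tG(\cD)$. Then
\begin{equation}\label{eq:frame}
\mathsf g_av_\io=\bQ_\io(a),\qquad \mathsf g_a\bar w_0v_\io=\bQ_\io(a+\ell).
\end{equation}
By Lemma~\ref{lem:gen}, it follows that $\mathsf g_a\in\tG(\cA)$. In particular, each vector $\bQ_{i,p}$ remains non-zero modulo every maximal ideal of $\cA$.

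(1) The algebra $\cA$ is locally finite by Theorem~\ref{thm:full}. Conversely, let $U\subset\cD$ be a finite-dimensional submodule, and consider the ideal
\[
\mathcal I=\{b\in\cA\mid bU\subset\cA\}.
\]
It is stable under $\tg$, hence under $\tG$. It contains a product $\prod_kQ_{\io_k}(t_k)$, since $\cD$ is the localization of $\cA$ at these variables. So it contains
\[
\prod_k\big(xv_{\io_k},\bQ_{\io_k}(t_k)\big)\qquad\text{for all }x\in\tG(\bC).
\]
Suppose that $\mathcal I$ lies in a maximal ideal with residue field $K$. Over $K$, the group $\tG$ is irreducible and its complex points are Zariski dense. So one of the factors vanishes in $K$ for all $x$. The vectors $xv_{\io_k}$ span $V_{\io_k}$, and hence $\bQ_{\io_k}(t_k)$ vanishes over $K$. This contradicts the first paragraph.

Thus $1\in\mathcal I$ and $U\subset\cA$. Theorem~\ref{thm:full}(3) now gives $\cA^{\tG}=\cR$.

(2) Consider the algebra homomorphism $\bC[\tG]\to\cA$, $F\mapsto F(\mathsf g_0)$. By \eqref{eq:frame}, it is equivariant on the generators of Lemma~\ref{lem:gen}, so it is equivariant. It defines an equivariant morphism from $\operatorname{Spec}\cA$ to $\tG$, on which the action is simply transitive. The action map therefore identifies $\operatorname{Spec}\cA$ with the product of $\tG$ and the fiber over $1$. This means that $\bC[\tG]\otimes\cA^{\tG}\to\cA$ is an isomorphism. We conclude by Part (1).
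\end{proof}

The algebra $\cA$ is a domain by Proposition~\ref{prop:indep}, so $\tG$ acts on its fraction field. We obtain a family of Baxter relations indexed by the whole group; compare the relations of \cite{FH24}, which are indexed by the Weyl group of $\g$.

\begin{cor}
Let $x\in\tG$. Every element of $\cR$ is unchanged by the substitution
\[
Y_{i,r}\longmapsto\frac{x\cdot Q_{i,r-d_i}}{x\cdot Q_{i,r+d_i}}.
\]
\end{cor}

\begin{rem}\label{rem:parity}
The variables above one component of $J$ generate subalgebras of $\cA$, $\cD$ and $\cY$ to which all our arguments apply, with $\tg$ replaced by $\g'$. The analogue of $\cA$ is then $\bC[G']\otimes\cR'$. Here $G'$ is the simply connected group of $\g'$, and $\cR'$ is the ring of $q$-characters in the variables of that component.

Theorem~\ref{thm:structure} also shows that smaller groups do not suffice to cut out the $q$-characters. For a closed subgroup $K\subset\tG$, the invariants are $\bC[\tG]^K\otimes\cR$. This is strictly larger than $\cR$ for the subgroups corresponding to $\Lg$ and to the diagonal $\g'$ in \eqref{eq:chain}.
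\end{rem}

\subsection{Kirillov--Reshetikhin modules}

\begin{thm}\label{thm:KR}
Let $\io=(i,c)\in J$, and let $a,b$ be integers with $b\geq a+\ell$. Let $m$ be the product of the $Y_{i,r}$ over the times $r\in(a,b-\ell]$ at which $\io$ moves. Then
\[
\chi_q(L(m))=\big\langle\bQ_\io(a),\bQ_{\io^*}(b)\big\rangle=\big\langle v_\io,\sT_{a,b}\,v_{\io^*}\big\rangle.
\]
\end{thm}
\begin{proof}
The second equality follows from Lemma~\ref{lem:transfer}. Denote the common value by $W$. It lies in $\cY$, and it is killed by every $S_\ka$, by Proposition~\ref{prop:key} and the invariance of the pairing. Hence $W\in\cR$. By Parts (1) and (3) of Theorem~\ref{thm:known}, it suffices to show that $m$ is the only dominant monomial in $W$ and has coefficient $1$.

Apply the factors of $\sT_{a,b}$ to $v_{\io^*}$ from right to left. On a vector $v$ of weight $\gamma$, we have
\[
x_{-\ka}(Y)\,v=\sum_{k\geq0}Y^{k-\gamma(h_\ka)}\,\frac{f_\ka^k}{k!}\,v.
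\]
Different factors involve different variables $Y$. So a term is dominant exactly when $k\geq\gamma(h_\ka)$ at every step.

First consider the factors with $r\in(b-\ell,b]$. They correspond to a reduced word of $w_0$, by Lemma~\ref{lem:w0}. Suppose that the steps made so far have produced the extremal vector $v=\bar wv_{\io^*}$, where $w$ is the corresponding final subword. Since $s_\ka w$ is longer than $w$, we have $\gamma(h_\ka)\geq0$ and $e_\ka v=0$. Thus $f_\ka^kv=0$ for $k>\gamma(h_\ka)$. The only choice giving a non-zero dominant term is $k=\gamma(h_\ka)$. It produces $\bar s_\ka v$ and contributes $Y^0$.

After these factors we reach $\bar w_0v_{\io^*}$, which has weight $-\omega_\io$ and is killed by all $f_\ka$. Each remaining factor $x_{-\ka}(Y)$ multiplies it by $Y^{\delta_{\ka\io}}$. The dominant part of $W$ is therefore $m\,\langle v_\io,\bar w_0v_{\io^*}\rangle=m$.
\end{proof}

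\begin{eg}
Let $\g$ be of type $B_2$, with $d_1=2$ and $d_2=1$, so that $\ell=6$. One component of $J$ is the $A_3$ diagram with middle vertex $2$ and end vertices $1'$, $1''$. At times $0,1,\dots,6$, its moving vertices are $1',2,1'',2,1',2,1''$. Take $\io=1'$, $a=-1$ and $b=6$. Then $\io^*=1''$, and $V_{1''}$ is four-dimensional.

To reach the lowest weight we must apply $f_{1''}$, $f_2$ and $f_{1'}$ at decreasing times. The possible triples of times are $(6,5,4)$, $(6,5,0)$, $(6,3,0)$, $(6,1,0)$ and $(2,1,0)$. They give, in this order, the terms of
\[
\chi_q(L(Y_{1,0}))=Y_{1,0}+Y_{1,4}^{-1}Y_{2,1}Y_{2,3}+Y_{2,1}Y_{2,5}^{-1}+Y_{1,2}Y_{2,3}^{-1}Y_{2,5}^{-1}+Y_{1,6}^{-1}.
\]
\end{eg}

\end{document}
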